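\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathcal E}
\newcommand{\Sa}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hb}{\overline{h}}
\newcommand{\wb}{\overline{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Thin film steady states with general coefficients]
{Stability and energy levels of thin film steady states with general coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive periodic steady states of
\[
h_t=-(f(h)h_{xxx})_x-(g(h)h_x)_x
\]
without assuming that $f$ and $g$ are powers. Put $r=g/f$.

We show that the non-constant steady states with values in an interval are
all linearly stable at their least period if and only if $r$ is positive and
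$r^{4/3}$ is concave on that interval (provided such states exist). The same
condition is necessary and sufficient for all of them to be global minimizers
of the energy.

In the other direction, Laugesen and Pugh proved instability when $r$ is
convex and non-constant. For $r\geq0$ we show that convexity of $r^{5/4}$
suffices, and that $5/4$ cannot be replaced by $1.26$. Under either convexity
condition the periodic state has higher energy than the constant state and,
under natural growth conditions, than a zero contact angle droplet. The main
tool is a comparison principle for the second variation of the energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{evolve}
h_t=-(f(h)h_{xxx})_x-(g(h)h_x)_x ,
\end{equation}
where $f,g\in C^2(0,\infty)$ and $f>0$. It models the height of a viscous
film on which surface tension competes with a second order effect such as
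gravity or thermocapillarity. Its steady states depend on the coefficients
only through
\[
r=g/f .
\]
Positive $X$-periodic solutions conserve their mean value and dissipate the
energy
\[
\E(w)=\int_0^X\Big[\frac12 (w')^2-H(w)\Big]dx,\qquad H''=r .
\]

\subsection*{Background and goals.}
Laugesen and Pugh \cite[Theorem~1]{LP3}, building on \cite{LP2}, proved that a
non-constant positive periodic steady state is energy unstable at proper
multiples of its least period. They also proved instability at the least
period itself when $r$ is convex and non-constant on the range of the state.
For power laws $r=\mathcal By^{q-1}$ they compared energy levels
\cite[Theorems~6 and 7]{LP3}. The periodic state lies above the constant state
if $q<1$ or $q\geq2$, and above a droplet if in addition $-1<q<3$. For
$1<q<2$ these results depend on the monotonicity of a period--area function,
and on numerical grounds they conjectured stability for $1<q\leq1.75$. They
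posed the stability and energy level questions for general coefficients as
an open problem \cite[\S6]{LP3}.

Grinfeld and Novick-Cohen \cite{GNC} treated these questions for the
Cahn--Hilliard equation, where $r=1-3y^2$. Later work on \eqref{evolve}
includes the stability theory of droplets by Cheung and Chou \cite{CC} and the
study of mountain passes by Chou and Zhang \cite{CZ}. In the theory of
dispersive waves, the stability of a given periodic profile has been expressed
through the Hessian of its action; see Johnson \cite{J} and Benzoni-Gavage,
Mietka and Rodrigues \cite{BMR}. That leaves the signature of the Hessian to
be determined. Our goal is to read off stability and energy levels directly
from $r$, much as Schaaf's criterion \cite{S} does for monotonicity of the
period.

\subsection*{A sketch of the results.}
\begin{itemize}
\item Theorems~\ref{stable} and \ref{minimizer}. All periodic steady states
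are stable exactly when
\[
r>0\quad\text{and}\quad 3rr''+(r')^2\leq0 .
\]
The same condition characterizes when they are all global energy minimizers.
\item Theorems~\ref{unstable} and \ref{levels}. Suppose $r$ is non-constant
on the range of a periodic steady state. If $r$ is convex there, or if
\[
r>0\quad\text{and}\quad 4rr''+(r')^2\geq0 ,
\]
then the state is unstable and lies above the constant state. Under global
hypotheses it also lies above a droplet.
\item Theorem~\ref{sandwich}. For arbitrary $r$, every unstable periodic state
has a stable state of smaller range below it. Under growth conditions it also
has a state of larger range below it.
\end{itemize}
The central step is Lemma~\ref{comparison}. It compares the second variation
for $r$ with that for a translated, possibly truncated, power law having the
same first two moments.

\subsection*{Terminology.}
A \emph{periodic steady state} always means a non-constant positive one, and
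$X$ denotes its least period. Stability and energy refer to this period. We
write $\T_X=\R/X\mathbb Z$, $\wb$ for the mean value of $w$, and
$y_+=\max(y,0)$. A \emph{zero contact angle droplet} is a nonnegative $C^1$
function whose positivity set is a single interval, on which it solves the
steady state equation \eqref{ss}. Its \emph{length} is the length of that
interval.

\section{Stability of periodic steady states}

\subsection{The second variation}
We recall some facts from \cite[\S\S2.3, 3.3]{LP3}. The periodic steady states
are the non-constant positive periodic solutions of
\begin{equation}\label{ss}
h'''+r(h)h'=0,\qquad\text{that is,}\qquad h''+H'(h)=\text{const}.
\end{equation}
After a translation, $h$ is even and $h'>0$ on $(0,X/2)$. A positive steady
state, constant or not, is \emph{linearly stable} at period $X$ if and only if
\[
Q(u)=\int_0^X\big[(u')^2-r(h)u^2\big]dx\geq0
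\quad\text{for all $u\in H^1(\T_X)$ with $\overline u=0$.}
\]
Since $Q$ is the second variation of $\E$, a linearly unstable state is energy
unstable: some zero-mean perturbation lowers its energy. We call a linearly
stable periodic state \emph{strictly stable} if the only zero-mean $u$ with
$Q(u)=0$ are the multiples of $h'$.

\subsection{A necessary and sufficient condition for stability}
An interval on which $r\leq0$ carries no periodic steady states, so we exclude
that case.

\begin{theorem}\label{stable}
Let $I\subset(0,\infty)$ be an open interval on which $r$ is somewhere
positive. Every periodic steady state with values in $I$ is linearly stable if
and only if
\begin{equation}\tag{S}\label{S}
r>0\ \text{ and }\ r^{4/3}\text{ is concave}
\end{equation}
on $I$. In that case each such state is strictly stable, unless $r$ is
constant on its range.
\end{theorem}

The proof is in \S\ref{pf_stable}. The sign of $3rr''+(r')^2$ gives the
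direction of the pitchfork bifurcation from a constant state. Thus the theorem
says that stability at all small amplitudes forces stability at every
amplitude.

For $r=1-c/y$ with $c>0$, the aphid model mentioned in \cite[\S2.5]{LP3},
condition \eqref{S} holds precisely for $y\geq7c/6$. For the Cahn--Hilliard
equation (where positivity of $h$ plays no role) it holds for
$|y|\leq1/\sqrt5$. For power laws it reads $1\leq q\leq7/4$, which agrees with
the conjecture in \cite{LP3}.

\subsection{Instability}
The second condition we use is
\begin{equation}\tag{U}\label{U}
r\text{ is convex,}\qquad\text{or}\qquad
r\geq0\ \text{ and }\ r^{5/4}\text{ is convex.}
\end{equation}

\begin{theorem}\label{unstable}
If $r$ is non-constant and satisfies \eqref{U} on the range of a periodic
steady state, then that state is linearly unstable and energy unstable. The
statement becomes false if $5/4$ is replaced by $1.26$.
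\end{theorem}

The proof is in \S\ref{pf_unstable}. The case of convex $r$ is due to Laugesen
and Pugh. For $r\geq0$ the second alternative in \eqref{U} is strictly weaker
than the first. The counterexample is $r=y^{50/63}$. For this coefficient
$r^{4/3}$ is strictly convex, so the mirror image of Theorem~\ref{stable} is
false.

\section{Relative energy levels}

\subsection{Arbitrary coefficients}
When discussing droplets we assume
\begin{equation}\tag{G}\label{G}
\int_0^1y\,|r(y)|\,dy<\infty,\qquad
\limsup_{y\to\infty}\frac{r(y)}{y^2}\leq0 .
\end{equation}
The first condition makes $H$ continuous at $0$. For power laws, \eqref{G}
means $-1<q<3$.

\begin{theorem}\label{sandwich}
Let $h$ be a linearly unstable periodic steady state with range $[a,b]$.

(a) There is a linearly stable steady state $h_-$, either constant or of least
period $X$, that has mean value $\hb$ and satisfies
\[
a<h_-<b,\qquad \E(h_-)<\E(h).
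\]

(b) If \eqref{G} holds, there is also a steady state $h_+$ on $\T_X$ that has
mean value $\hb$ and satisfies
\[
\min h_+<a,\qquad \max h_+>b,\qquad \E(h_+)<\E(h).
\]
It is either a linearly stable periodic steady state of least period $X$, or a
zero contact angle droplet of length at most $X$.
\end{theorem}

The proof is in \S\ref{pf_sandwich}. It uses no sign or convexity assumption
on $r$.

\subsection{Periodic vs.\ constant and droplet states under \eqref{U}}

\begin{theorem}\label{levels}
Let $h$ be a periodic steady state, with $r$ non-constant on its range.

(a) If \eqref{U} holds on the range of $h$, then $\E(h)>\E(\hb)$, and the
constant state $\hb$ is linearly stable at period $X$.

(b) If \eqref{U} holds on $(0,\infty)$ and \eqref{G} holds, then there is a
zero contact angle droplet $\hat h$ of length less than $X$ and area $X\hb$
such that $\E(h)>\E(\hat h)$.
\end{theorem}

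The proof is in \S\ref{pf_levels}. This extends the unconditional strict
inequalities of \cite[Theorems~6 and 7]{LP3} from power laws to general
coefficients. It applies, for instance, to the thermocapillary coefficient
$r=y^{-1}(1+y)^{-2}-c$, which changes sign when $c>0$.

\subsection{Global minimizers under \eqref{S}}

\begin{theorem}\label{minimizer}
Let $I$ be as in Theorem~\ref{stable}. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{S} holds on $I$.
\item[(b)] Every periodic steady state $h$ with values in $I$ minimizes $\E$
among the functions in $H^1(\T_X)$ with values in $I$ and mean value $\hb$.
\item[(c)] Every periodic steady state $h$ with values in $I$ satisfies
$\E(h)\leq\E(\hb)$.
\item[(d)] Every $w\in H^1(\T_{2\pi})$ with values in $I$ satisfies
\begin{equation}\label{wirt}
\int_0^{2\pi}\big[H(w)-H(\wb)\big]dx\leq
\frac{H''(\wb)}2\int_0^{2\pi}(w')^2dx .
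\end{equation}
\end{enumerate}
If these hold and $r$ is non-constant on the range of $h$, then the translates
of $h$ are the only minimizers in (b). This remains true when competitors may
take values in the closure of $I$.
\end{theorem}

The proof is in \S\ref{pf_minimizer}.

\medskip\noindent\textsc{Remarks}

1. When $I=(0,\infty)$, the competitors in the last statement include all
configurations of droplets, with any contact angles. That statement also shows
that the least period and the mean determine $h$ up to translation.

2. A constant $m$ is linearly stable at period $X$ exactly when
$r(m)X^2\leq4\pi^2$. After rescaling, \eqref{wirt} says that every such
constant is a global minimizer.

3. In the situation of the last statement, $h$ is nonlinearly stable up to
translation. Indeed, for small $\varepsilon>0$, consider the functions of mean
$\hb$ at $H^1$-distance $\varepsilon$ from the set of translates of $h$. The
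infimum of $\E$ over them exceeds $\E(h)$. Otherwise a sequence of them would
converge weakly to a minimizer, and convergence of the energies would make the
convergence strong. Since $\E$ is dissipated, a positive smooth solution of
mean $\hb$ that starts close enough to $h$ never reaches distance
$\varepsilon$.

\section{Proofs of Theorems~\ref{stable} and \ref{unstable}}

\subsection{A quadratic form in two variables}
A \emph{half-wave} is a function $h\in C^2[0,L]$ with $h'(0)=h'(L)=0$ that
satisfies \eqref{ss} and $h'>0$ on $(0,L)$. Write $[a,b]$ for its range. In
this section $a$ may have any sign, and for a half-wave we ask only that $r$
be continuous on $(a,b)$ with $r(h)\in L^1(0,L)$. A periodic steady state
restricts to a half-wave with $L=X/2$.

Since $h'$ is a nontrivial solution of a linear second order equation, we have
$h''(0)>0>h''(L)$. Also $(h')^2=W(h)$, where
\[
W''=-2r,\qquad W(a)=W(b)=0,\qquad W'(h)=2h''.
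\]
Write $W(y)=(y-a)(b-y)\,\omega(y)$, so that $\omega$ is positive and
continuous on $[a,b]$. Let $\Lambda\phi$ denote the affine function that agrees
with $\phi$ at $a$ and $b$. On the two dimensional space of affine functions
$\ell$, define the quadratic form
\begin{equation}\label{M}
M(\ell)=\lim_{\delta\downarrow0}\int_{a+\delta}^{b-\delta}
\frac{\Lambda(\ell^2\omega^{-3/2})-\ell^2\omega^{-3/2}}
{[(y-a)(b-y)]^{3/2}}\,dy .
\end{equation}
Put $Q_0(u)=\int_0^L[(u')^2-r(h)u^2]\,dx$. The next lemma is a version of the
known link between stability and the Hessian of the action \cite{J,BMR}. We
prove it because we need the particular formula \eqref{M}.

\begin{lemma}\label{form}
(a) The limit \eqref{M} exists. It equals the minimum of $Q_0(u)$ over the
zero-mean $u\in H^1(0,L)$ with
\begin{equation}\label{ends}
u(0)=-\ell(a)/h''(0),\qquad u(L)=-\ell(b)/h''(L).
\end{equation}
The minimizer $u_\ell$ is unique and belongs to $C^1[0,L]$.

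(b) A periodic steady state is linearly stable if and only if $M\geq0$. It is
strictly stable if $M$ is positive definite.

(c) If $M$ takes a negative value, then $Q_0(u)<0$ for some zero-mean
$u\in C^1[0,L]$ with $u(0)>0>u(L)$.

(d) Suppose $r$ is continuous near $[a,b]$, and parametrize nearby half-waves
by their chords $\lambda=\Lambda H$. Then the action
$\Sa(\lambda)=\int_a^b\sqrt{2(\lambda-H)}\,dy$ is $C^2$, and
\[
D\Sa(\lambda)\ell=\int_0^L\ell(h)\,dx,\qquad
D^2\Sa(\lambda)(\ell,\ell)=M(\ell).
\]
\end{lemma}

\begin{proof}
(a) The functions $u$ for which $u''+r(h)u$ is a constant $c$ form a three
dimensional subspace of $C^1[0,L]$. For these $(h'u'-h''u)'=ch'$, so
\[
h'u'-h''u=\ell(h)
\]
for an affine $\ell$ of slope $c$. The map $u\mapsto\ell$ has kernel $\R h'$,
and $h'$ has nonzero mean. Hence each $\ell$ comes from exactly one zero-mean
solution $u=u_\ell$. It satisfies \eqref{ends}, and
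$Q_0(u_\ell)=[uu']_0^L$.

Any other competitor is $u_\ell+v$ with $v\in H_0^1$ of mean zero, and
$Q_0(u_\ell+v)=Q_0(u_\ell)+Q_0(v)$. Now $h'$ is a positive Dirichlet
eigenfunction with eigenvalue zero. So $Q_0\geq0$ on $H^1_0$, with equality
only on $\R h'$. Thus $u_\ell$ is the unique minimizer.

To evaluate $Q_0(u_\ell)$, let $h(x_1)=a+\delta$ and $h(x_2)=b-\delta$. Since
$(u/h')'=\ell(h)/(h')^2$, integration by parts gives
\[
\int_{a+\delta}^{b-\delta}\frac{\ell^2\,dy}{W^{3/2}}
=\Big[uu'-\frac{h''}{h'}u^2\Big]_{x_1}^{x_2}-c\int_{x_1}^{x_2}u\,dx .
\]
Equation \eqref{ss} gives $h''(x)=h''(0)+o(x)$ as $x\to0$. Hence the bracket at
$x_1$ equals $-u(0)^2/x_1-u(0)u'(0)+o(1)$, and
$1/x_1=(h''(0)/2\delta)^{1/2}+o(1)$. Treating $x_2$ in the same way, we find
that the integral equals $C\delta^{-1/2}-[uu']_0^L+o(1)$, where
\[
C=2\ell(a)^2|W'(a)|^{-3/2}+2\ell(b)^2|W'(b)|^{-3/2}.
\]
The function $(y-a)^{-1/2}(b-y)^{-3/2}$ has primitive
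$\frac{2}{b-a}\sqrt{(y-a)/(b-y)}$. By this and its mirror image, the
$\Lambda$-term in \eqref{M} integrates to $C\delta^{-1/2}+o(1)$. Subtracting
gives $M(\ell)=Q_0(u_\ell)$.

(b) Split a zero-mean $u\in H^1(\T_X)$ into its even and odd parts. Then
$Q(u)=2Q_0(u_{\rm even})+2Q_0(u_{\rm odd})$. On $(0,L)$ the even part has mean
zero and the odd part lies in $H_0^1$. Now apply (a) and its proof.

(c) Write $\ell=\xi_1(b-y)+\xi_2(y-a)$. The coefficient of $\xi_1\xi_2$ in
$M(\ell)$ is
\[
-2\int_a^b\omega^{-3/2}[(y-a)(b-y)]^{-1/2}dy<0 .
\]
So if $M$ takes a negative value, it does so for some $\xi_1,\xi_2<0$. Take
$u=u_\ell$.

(d) The equation $h''+H'(h)=\lambda'$ has a $C^1$ vector field. By the implicit
function theorem, $a,b,L,h$ and $h'$ are $C^1$ in $\lambda$. Let a dot denote
differentiation in the direction $\ell$. From
$\Sa=\int_0^L[\frac12(h')^2+(\lambda-H)(h)]\,dx$ we get
\[
\dot\Sa=\int_0^L\ell(h)\,dx,\qquad
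\ddot\Sa=\ell(b)\dot L+\ell'\int_0^L\dot h\,dx .
\]
Moreover $\dot h''+r(h)\dot h=\ell'$ and $h'\dot h'-h''\dot h=\ell(h)$, with
$\dot h'(0)=0$ and $\dot h'(L)=-h''(L)\dot L$. Thus $u_\ell=\dot h-\theta h'$,
where $\theta=(b-a)^{-1}\int_0^L\dot h\,dx$. By \eqref{ends},
\[
M(\ell)=[u_\ell u_\ell']_0^L=\ell(b)(\dot L+\theta)-\ell(a)\theta=\ddot\Sa .
\qedhere
\]
\end{proof}

\subsection{The comparison principle}
Formula \eqref{M} is monotone in $\omega$ as long as $\omega(a)$ and
$\omega(b)$ stay fixed. Fixing these two values amounts to fixing two moments
of $r$. We combine this observation with a count of sign changes, of the kind
used by Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{comparison}
Consider a half-wave with range $[a,b]$ for a coefficient $r\geq0$, and let
$p>0$. There is an affine function $\mu$ such that $\tilde r=\mu_+^{1/p}$
satisfies
\begin{equation}\label{moments}
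\int_a^b(r-\tilde r)\,\ell\,dy=0\quad\text{for all affine }\ell .
\end{equation}
Let $\tilde M$ be the form of the half-wave for $\tilde r$ with the same range.

(a) If $r^p$ is convex on $(a,b)$, then $M\leq\tilde M$.

(b) If $r^p$ is positive and concave on $(a,b)$, then $M\geq\tilde M$, and
$\mu\geq0$ on $[a,b]$.

In both cases $M(\ell)\neq\tilde M(\ell)$ for all $\ell\neq0$, unless
$r=\tilde r$.
\end{lemma}

\begin{proof}
Note that $0<\int_a^b r\,dy=h''(0)-h''(L)<\infty$. Consider the convex $C^1$
function
\[
\mu\mapsto\int_a^b\Big[\frac p{p+1}\mu_+^{1+1/p}-r\mu\Big]dy
\]
on the affine functions. It tends to $+\infty$ along every ray from the
origin: superlinearly if $\mu_+\not\equiv0$, and linearly otherwise. It
therefore has a minimum, at which \eqref{moments} holds. The function
$\tilde W$ belonging to $\tilde r$ is concave and nonzero, so it defines a
half-wave.

Let $D=W-\tilde W$. Then $D''=-2(r-\tilde r)$, and by \eqref{moments} both $D$
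and $D'$ vanish at $a$ and $b$. In particular $\omega=\tilde\omega$ at $a$ and
$b$, so that
\begin{equation}\label{diff}
M(\ell)-\tilde M(\ell)=\lim_{\delta\downarrow0}
\int_{a+\delta}^{b-\delta}\ell^2\big(\tilde W^{-3/2}-W^{-3/2}\big)\,dy .
\end{equation}

In case (a), the set $J=\{r<\tilde r\}=\{r^p<\mu\}$ is a subinterval of
$(a,b)$. If it is empty then $r=\tilde r$ by \eqref{moments}. Otherwise $D$ is
concave on each side of $J$, and hence nonpositive there by the boundary
conditions. It is convex on $J$, so $D\leq0$ everywhere. In case (b), the set
$J=\{r>\tilde r\}=\{r^p>\mu\}$ is an interval, and the same argument gives
$D\geq0$. The inequalities and their strictness now follow from \eqref{diff}.

Finally, suppose $\mu(a)<0$ in case (b). Then $J=(a,y_0)$ for some $y_0\leq b$,
and \eqref{moments} fails for $\ell=y_0-y$. Hence $\mu(a)\geq0$, and likewise
$\mu(b)\geq0$.
\end{proof}

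\subsection{The model coefficients}
By \eqref{M}, the signature of $M$ is unchanged if we make an affine change of
$y$ or multiply $r$ by a positive constant. If $\mu$ is constant then
$\tilde\omega$ is constant, and
\begin{equation}\label{flat}
\tilde M\geq0,\qquad \tilde M(1)=0 .
\end{equation}
For non-constant $\mu$ we use the following lemma.

\begin{lemma}\label{models}
Let $r(y)=y_+^{q-1}$ on $\R$.

(a) If $q=7/4$, then $M$ is positive definite for every half-wave with
$a\geq0$.

(b) If $q=9/5$, then $M$ is indefinite for every half-wave.

(c) If $q=113/63$, then $M$ is positive definite for some half-waves with
$a>0$.
\end{lemma}

\begin{proof}
Steps 1--3 apply to all $q\in(3/2,2)$. The numerical constants in Steps 4--6
come from evaluating explicit elementary and Gamma function expressions.

\medskip\noindent\emph{Step 1: the determinant.}
Put $n=q+1$ and $\psi(y)=(y_+^n-ny+q)/q$. After scaling, every half-wave has
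$W=\tau-\psi$ for some $\tau>0$, and $a\geq0$ exactly when $\tau\leq1$. Define
\[
P(\tau)=\frac{\sqrt{n/2}}{\pi}\int_a^b\frac{dy}{\sqrt{\tau-\psi}},\qquad
S(\tau)=\int_0^\tau P .
\]
Then $P(0+)=1$, and $P\in C^1(0,\infty)$ by Lemma~\ref{form}(d).

Let $\Sigma(e,c)$ be the action for $W=e+cy-y_+^n/q$, multiplied by a constant
so that $\Sigma(\tau-1,n/q)=S(\tau)$. Scaling in $y$ gives
\[
ne\,\Sigma_e+qc\,\Sigma_c=(1+n/2)\,\Sigma .
\]
At $(e,c)=(\tau-1,n/q)$ we have $\Sigma_{ee}=P'$, and this identity and its
first derivatives give
\begin{gather*}
\Sigma_c=(1-\tau)P+\tfrac{n+2}{2n}S,\qquad
\Sigma_{ec}=(1-\tau)P'-\tfrac{n-2}{2n}P,\\
\Sigma_{cc}=(1-\tau)\Sigma_{ec}+\tfrac{4-n}{2n}\Sigma_c .
\end{gather*}
Hence $n\det D^2\Sigma=P'Y-\gamma P^2$, where
\[
Y=(1-\tau)P+\beta S,\qquad
\beta=\frac{(4-n)(n+2)}{4n},\qquad \gamma=\frac{(n-2)^2}{4n}.
\]
Put $\Theta=P'Y/(\gamma P^2)$. By Lemma~\ref{form}(d), the form $M$ is
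indefinite if $\Theta<1$. It is positive definite if $\Theta>1$ and $P'>0$.

\medskip\noindent\emph{Step 2: the power series on $[0,1]$.}
Let $y(\eta)$ be the inverse of
$\eta=\operatorname{sgn}(y-1)\sqrt{\psi(y)}$. Then
\begin{equation}\label{Peta}
P(\tau)=\frac{\sqrt{n/2}}\pi\int_{-\pi/2}^{\pi/2}
y'(\sqrt\tau\sin\theta)\,d\theta .
\end{equation}
Thus for small $\tau$ we have $P=\sum p_k\tau^k$ with
$p_k=\binom{2k}k4^{-k}v_k$, where $v_k$ is the coefficient of $\eta^{2k}$ in
$\sqrt{n/2}\,y'(\eta)$. By Lagrange inversion,
\[
v_k=\sqrt{n/2}\;\operatorname*{Res}_{y=1}\eta^{-2k-1}
=\Big(\frac2n\Big)^k\,[x^{2k}]
\Big(\frac{2\psi(1+x)}{nx^2}\Big)^{-k-1/2},
\]
where $[x^{2k}]$ extracts a Taylor coefficient. With
$\sigma=2(q^2+q+1)/(q+1)$, expansion gives $p_0=1$ and
\begin{equation}\label{coeffs}
p_1=\frac{\sigma-3}{24},\qquad \frac{p_2}{p_1}=\frac{\sigma+21}{96},\qquad
\frac{p_3}{p_1}=\frac{11277+258\sigma-139\sigma^2}{103680}.
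\end{equation}

We claim that $v_k$ is positive, decreasing and log-convex. Continue $\psi$
analytically from $(0,\infty)$ to $\mathbb C\setminus(-\infty,0]$. Consider the
curve $\mathcal C$ from $0$ to $\infty$ given by
\[
y=\rho\exp(i\theta),\qquad \rho^q=\frac{n\sin\theta}{\sin n\theta},\qquad
\frac{2\pi}n<\theta<\pi .
\]
On $\mathcal C$ we have $\sin n\theta>0>\sin q\theta$, and so
\[
\psi=1-\frac{n\rho\sin q\theta}{q\sin n\theta}>1,\qquad \Im\psi'<0 .
\]
Therefore $\psi$ increases from $1$ to $\infty$ along $\mathcal C$. Since
$dy=d\psi/\psi'$, the imaginary part of $y$ increases too.

Take the region bounded by $\mathcal C$ and its conjugate that contains
$(0,\infty)$. Along a large circular arc in this region, $\arg\psi$ increases
by $4\pi$. By the argument principle, the double zero $y=1$ is the only zero
of $\psi$ there. So $\eta$ is holomorphic in the region. It equals
$-\sqrt\psi$ on the boundary, because $\eta(0)=-1$. Large arcs contribute
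nothing to the residue integral, since $n>2$. We obtain
\[
v_k=\frac{\sqrt{n/2}}\pi\int_{\mathcal C}\psi^{-k-1/2}\,d(\Im y),
\]
and the claim follows, using the Cauchy--Schwarz inequality.

By analyticity the series represents $P$ on $[0,1)$. By positivity of the
coefficients and continuity, the series for $P$ and $P'$ also hold at
$\tau=1$. In particular $P'>0$ on $[0,1]$.

The sequence $p_k$ is a product of two log-convex sequences. Kaluza's theorem
\cite{K} states that if $p_k$ is positive and log-convex with $p_0=1$, then
$1-1/\sum p_k\tau^k$ has nonnegative Taylor coefficients. Hence $P'/P^2$ has
nonnegative coefficients. Its series converges on $[0,1]$, by Pringsheim's
theorem and continuity.

\medskip\noindent\emph{Step 3: a formula for $\tau\geq1$.}
Put $\kappa=qn^{-n/q}$, $K=(n^{1/q}/(2\pi q))^{1/2}$ and $t=\kappa(\tau-1)$.
Rescaling $y$ by $n^{1/q}$ gives
\[
P(\tau)=\frac{Kq}{\sqrt\pi}\,\Pi(t),\qquad
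\Pi(t)=2\sqrt t+\Re\int_0^\infty(t+y-y^n)^{-1/2}dy .
\]
In the sector $0<\arg y\leq\pi/q$, the number $y(1-y^q)$ never lies in
$(-\infty,0]$. So we may rotate the contour to the ray $y=\nu\rho$, where
$\nu=\exp(i\pi/q)$. Let $\rho(s)$ be the inverse of $s=\rho+\rho^n$. The
integral becomes $\nu\int_0^\infty(t+\nu s)^{-1/2}\rho'(s)\,ds$. Therefore, for
$t>0$ and $j\geq1$,
\begin{equation}\label{Pij}
\Pi^{(j)}(t)=\Re\Big\{\nu\int_0^\infty
\partial_t^j(t+\nu s)^{-1/2}\,\big(\rho'(s)-1\big)\,ds\Big\}.
\end{equation}
Here the term $-1$ accounts for the derivatives of $2\sqrt t$.

Since $\rho'=1/(1+n\rho^q)$ and $\rho\leq s$, we can write
\[
\rho'=1-ns^q+\chi(s),\qquad \chi\geq0,\qquad
\chi=O(s^{2q})\text{ as }s\to0 .
\]
For $1/n<z<1$, a Beta integral gives
\[
\int_0^\infty s^{-z}\rho'(s)\,ds=F(z):=
\frac{\Gamma((1-z)/q)\,\Gamma((nz-1)/q)}{q\,\Gamma(z)} .
\]
By the usual continuation of a Mellin transform, $F(z)$ equals
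$\int_0^\infty s^{-z}(\rho'-1)\,ds$ for $1<z<n$, and equals
$\int_0^\infty s^{-z}\chi\,ds$ for $n<z<2q+1$.

We have $|t+\nu s|\geq s\sin(\pi/q)$, so dominated convergence applies as
$t\downarrow0$. With the reflection formula for $\Gamma$, it gives
\begin{equation}\label{atone}
P^{(j)}(1+)=K\kappa^j\,
\frac{\Gamma\big(\frac{1-2j}{2q}\big)}{\Gamma\big(\frac{(1-2j)n}{2q}\big)},
\qquad j=0,1,2 .
\end{equation}
Another Beta integral shows that the same expression with $j=-1$ equals $S(1)$.

\medskip\noindent\emph{Step 4: proof of (a) and (c).}
Let $q=7/4$ and $0<\tau\leq1$. Then $\sigma=93/22$, $\beta=95/176$ and
$\gamma=p_1=9/176$.

By \eqref{atone}, $P(1)\approx1.07393$. Positivity of the coefficients then
gives $P\leq1+0.0512\tau+0.023\tau^2$. Therefore
\begin{align*}
\frac{(1-0.52\tau)P^2-(1-\tau)P}\tau
&=P\Big[(1-0.52\tau)\frac{P-1}\tau+0.48\Big]\\
&\leq0.5312+0.0236\tau+0.0002\tau^2 .
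\end{align*}
On the other hand,
\[
\frac{\beta S}\tau\geq\beta\Big(1+\frac{p_1\tau}2+\frac{p_2\tau^2}3\Big)
\geq0.5397+0.0138\tau+0.0024\tau^2 .
\]
The second polynomial exceeds the first on $[0,1]$. Hence
\begin{equation}\label{Ylow}
Y\geq(1-0.52\tau)P^2 .
\end{equation}

Next write $P'/p_1=\sum d_k\tau^k$, so that
$d_k/d_{k-1}=\frac{2k+1}{2k}\,v_{k+1}/v_k$. By \eqref{coeffs},
$d_1\approx0.525568$ and $d_2\approx0.285988$. Log-convexity then gives
$v_{k+1}/v_k\geq v_3/v_2>0.4353$ for $k\geq2$. It follows that
$P'/p_1\geq R(\tau)$, where $R$ is the polynomial of degree $8$ with successive
coefficients
\[
1,\quad 0.525,\quad 0.285,\quad 0.145,\quad 0.071,\quad 0.034,\quad
0.016,\quad 0.007,\quad 0.003 .
\]
The polynomial $(1-0.52\tau)R-1$ equals $0.005\tau+0.012\tau^2$ plus higher
powers with negative coefficients. So its quotient by $\tau^2$ is decreasing.
At $\tau=1$ it equals $0.48\cdot2.086-1>0$. With \eqref{Ylow} this gives
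$\Theta>1$ on $(0,1]$, proving (a).

For $q=113/63$, formula \eqref{atone} gives $\Theta(1)\approx1.005$. Thus
$\Theta>1$ for $\tau$ slightly less than $1$, proving (c).

\medskip\noindent\emph{Step 5: proof of (b) for $\tau\leq1$.}
Let $q=9/5$. Then $\sigma=151/35$, $\beta=18/35$, $\gamma=2/35$,
$p_1=23/420$ and $\kappa\approx0.36282$. By \eqref{atone},
\begin{gather*}
S(1)\approx1.034243,\qquad P(1)\approx1.078848,\qquad P'(1)\approx0.123787,\\
\Pi'(0)\approx0.84879,\qquad \Pi''(0+)\approx5.0372,\qquad \Theta(1)<0.9901 .
\end{gather*}

By \eqref{coeffs}, the first three coefficients of $P'/(\gamma P^2)$ are
approximately $0.95833$, $0.40045$ and $0.19742$. All its coefficients are
nonnegative, and their sum is less than $1.862$. Hence on $[0,1]$,
\[
\frac{P'}{\gamma P^2}\leq0.959+0.401\tau+0.198\tau^2+0.304\tau^3 .
\]
In the same way,
\[
P\leq1+p_1\tau+(P(1)-1-p_1)\tau^2,\qquad
S\leq\tau+\tfrac12p_1\tau^2+\big(S(1)-1-\tfrac12p_1\big)\tau^3 .
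\]
These bounds give
\begin{align*}
0<Y&\leq1-0.43095\tau-0.01659\tau^2-0.02055\tau^3\\
&\leq1-0.43\tau-0.017\tau^2-0.021\tau^3 .
\end{align*}
Multiply the two estimates, use $\tau\leq1$, and then use
$\tau^6\geq\frac32\tau^3-\frac9{16}$. The result is
\begin{align*}
\Theta&\leq0.959+0.19\tau^3-0.142\tau^4-0.015\tau^6\\
&\leq0.9675+0.1675\tau^3-0.142\tau^4
\leq0.9675+\frac{27}{256}\,\frac{0.1675^4}{0.142^3}<0.997 .
\end{align*}

\medskip\noindent\emph{Step 6: proof of (b) for $\tau>1$.}
We first show $P'\geq0$. By \eqref{Peta} it suffices that
$y'(\eta)+y'(-\eta)$ increase for $\eta>0$. For $\eta<1$ this holds because
$v_k>0$. For $\eta>1$ we have $y'(-\eta)=2q\eta/n$. At $y=y(\eta)$ we have
$y^q\geq n$ and $\psi\leq y(y^q-1)/q$, so
\[
\psi'\geq n,\qquad
\frac{\psi\psi''}{(\psi')^2}\leq\frac qn\,\frac{y^q}{y^q-1}\leq1 .
\]
Hence
\[
y''(\eta)=\frac2{\psi'}\Big(1-\frac{2\psi\psi''}{(\psi')^2}\Big)
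\geq-\frac2n>-\frac{2q}n ,
\]
as required.

It follows that $P\geq P(1)$ and
$Y'=(1-\tau)P'-(1-\beta)P\leq-(1-\beta)P(1)$. In terms of $t=\kappa(\tau-1)$,
\begin{equation}\label{Yup}
Y\leq Y(1)(1-2.71t).
\end{equation}
So $\Theta\leq0$ when $t\geq0.37$.

For smaller $t$, take $j=3$ in \eqref{Pij} and insert $\rho'-1=-ns^q+\chi$.
Rotating back to the real axis turns the first term into a Beta integral,
multiplied by $\nu^{-q}=-1$. Estimating the second term in absolute value, we
find
\[
\Pi'''(t)\leq\frac{15}8\Big[-nB\big(\tfrac{14}5,\tfrac7{10}\big)\,t^{-0.7}
+\frac{F(7/2)}{\sin^{7/2}(5\pi/9)}\Big]\leq-3.437\,t^{-0.7}+18.23 .
\]
Here $nB(\frac{14}5,\frac7{10})\approx1.8335$ and $F(7/2)\approx9.213$. Two
integrations give
\[
P'(\tau)/P'(1)\leq1+5.94t-10.38t^{1.3}+10.75t^2 .
\]
Combining this with \eqref{Yup} and $1+x\leq\exp x$, we get
\[
\Theta(\tau)\leq\Theta(1)\exp\phi(t),\qquad
\phi(t)=3.23t-10.38t^{1.3}+10.75t^2 .
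\]
For $t\leq0.04$ we have $\phi\leq3.23t-9.25t^{1.3}$, and the maximum of the
right side is less than $0.0094$. On $[0.04,0.37]$ the convex function
$\phi(t)/t$ is negative, because it is negative at both endpoints. Thus
$\Theta<0.9901\exp(0.0094)<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{stable}}\label{pf_stable}
Assume \eqref{S}, and apply Lemma~\ref{comparison}(b) with $p=4/3$. If $\mu$ is
non-constant, then $\tilde M$ is positive definite by Lemma~\ref{models}(a),
and hence so is $M$. If $\mu$ is constant, then $M\geq\tilde M\geq0$ by
\eqref{flat}, and $M$ is positive definite unless $r$ is constant on $[a,b]$.
Lemma~\ref{form}(b) now gives stability and strict stability.

For the converse we use two observations. First,
\begin{equation}\label{chord}
\text{if $\omega^{3/2}$ is convex and not affine, then $M$ takes a negative value.}
\end{equation}
Indeed, for $\ell=\Lambda(\omega^{3/2})$ the numerator in \eqref{M} is
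$\ell(1-\ell\omega^{-3/2})$. This is nonpositive and not identically zero.
Second, $-\omega(y)$ is the second divided difference of $W$ at $a,y,b$. The
Hermite--Genocchi formula therefore gives
\begin{equation}\label{HG}
\omega(y)=\big\langle r(t_0a+t_1y+t_2b)\big\rangle ,
\end{equation}
where the brackets denote the average over the triangle $t_i\geq0$,
$t_0+t_1+t_2=1$.

Suppose \eqref{S} fails. We claim there is $m\in I$ with
\begin{equation}\label{bad}
r(m)>0,\qquad 3r(m)r''(m)+r'(m)^2>0 .
\end{equation}
If not, $r^{4/3}$ is concave on each component of $\{r>0\}\cap I$. Such a
component is not all of $I$, so it has an endpoint in $I$. There $r^{4/3}$
vanishes together with its derivative, which is impossible for a positive
concave function.

Every small interval $[a,b]$ near $m$ is the range of a periodic steady state.
Since $\langle t_1\rangle=1/3$ and $\langle t_1^2\rangle=1/6$, formula
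\eqref{HG} shows that, uniformly as $a,b\to m$,
\[
\omega\omega''+\tfrac12(\omega')^2\to
\tfrac1{18}\big(3r(m)r''(m)+r'(m)^2\big)>0 .
\]
So $\omega^{3/2}$ is strictly convex. By \eqref{chord}, all periodic steady
states with values close enough to $m$ are linearly unstable. \qed

\subsection{Proof of Theorem~\ref{unstable}}\label{pf_unstable}
We show that $M$ takes a negative value for every half-wave such that $r$ is
non-constant and satisfies \eqref{U} on $(a,b)$.

Suppose $r\geq0$ and $r^{5/4}$ is convex. Apply Lemma~\ref{comparison}(a) with
$p=5/4$. If $\mu$ is non-constant, then $M\leq\tilde M$ and $\tilde M$ is
indefinite by Lemma~\ref{models}(b). If $\mu$ is constant, then
$r\neq\tilde r$, and so $M(1)<\tilde M(1)=0$.

Suppose instead that $r$ is convex. By \eqref{HG}, $\omega$ is convex, and
hence so is $\omega^{3/2}$. If $\omega^{3/2}$ were affine, its power
$\omega$ could be convex only by being constant. Then $r$ would be constant.
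So \eqref{chord} applies.

Finally, $r=y^{50/63}$ has $r^{1.26}=y$, which is convex. It has strictly
stable periodic steady states by Lemma~\ref{models}(c). \qed

\section{Proofs of Theorems~\ref{sandwich}--\ref{minimizer}}

\subsection{Proof of Theorem~\ref{sandwich}}\label{pf_sandwich}
Regard $h$ as a half-wave on $[0,L]$, and let $\E_0$ be the energy on this
interval. Among the functions $w\in H^1(0,L)$ of mean $\hb$, consider the
classes
\[
\mathcal K_-=\{a\leq w\leq b\},\qquad
\mathcal K_+=\{w\geq0,\ w(0)\leq a,\ w(L)\geq b\}.
\]
Take $u$ from Lemma~\ref{form}(c). For small $t>0$ we have
$h\pm tu\in\mathcal K_\mp$ and $\E_0(h\pm tu)<\E_0(h)$.

The energy attains its minimum on $\mathcal K_-$. Under \eqref{G} it also does
so on $\mathcal K_+$. Indeed, $H(y)\leq\varepsilon y^4+C_\varepsilon$ for every
$\varepsilon>0$, so the inequality
$\|w\|_{L^4}^4\leq C\|w\|_{L^1}^2\|w\|_{H^1}^2$ gives coercivity.

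Increasing rearrangement preserves both classes and does not increase $\E_0$.
So each class has a nondecreasing minimizer $w$, and $\E_0(w)<\E_0(h)$. Since
$w\neq h$ and the means agree,
\begin{equation}\label{cross}
\text{neither $w\leq h$ nor $w\geq h$ holds throughout $[0,L]$.}
\end{equation}

(a) Let $w$ be the minimizer in $\mathcal K_-$. On the nonempty interval
$J=\{x\in(0,L):a<w<b\}$ it satisfies $w''+H'(w)=c$ for some constant $c$.
Changes in the mean can be corrected by perturbations supported in $J$. Hence
$\E_0(w)+c\int w$ has nonnegative first variation in every direction that
respects the obstacles. Raising $w$ near the left end of $J$ and lowering it
near the right end shows that $w'\leq0$ at these ends. So $w'=0$ there.

On $J$, the quantity $(w')^2-W(w)$ is an affine function of $w$, and it is
nonpositive at both ends. Thus $w'\leq\sqrt{W(w)}$, which means that
$h^{-1}\circ w$ has slope at most $1$. If $w(0)=a$ this gives $w\leq h$, and if
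$w(L)=b$ it gives $w\geq h$. By \eqref{cross}, therefore, $a<w<b$ on $[0,L]$.

So $w$ is constant or a half-wave, and its second variation is nonnegative on
zero-mean functions. Let $h_-$ be its even $X$-periodic extension. For a
half-wave, linear stability of $h_-$ follows from Lemma~\ref{form}. For a
constant, the test function $\cos(\pi x/L)$ gives $r(\hb)X^2\leq4\pi^2$, which
is linear stability.

(b) Let $w$ be the minimizer in $\mathcal K_+$. On
$J=\{x\in(0,L):w>0\}=(x_0,L)$ it solves $w''+H'(w)=c$. It is non-constant and
nondecreasing there, so $w'>0$ on $J$.

Where $a\leq w\leq b$, the quantity $(w')^2-W(w)$ is an affine function of $w$.
This time it is nonnegative at $w=a$ and $w=b$. So $h^{-1}\circ w$ has slope at
least $1$ where $a<w<b$. If $w(0)=a$ this gives $w\geq h$, and if $w(L)=b$ it
gives $w\leq h$. By \eqref{cross}, $w(0)<a$ and $w(L)>b$. In particular
$w'(L)=0$. If $w(0)>0$, then no inequality constraint is active, and we finish
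as in (a).

Suppose $w(0)=0$, and normalize $H(0)=0$. The quantity
$\frac12(w')^2+H(w)-cw$ is constant on $J$. So $w'(x_0+)$ exists, and the
constant equals $\frac12w'(x_0+)^2$. Choose a smooth $\xi$ that equals $1$ near
$[0,x_0]$ and $0$ near $L$. For small $t\geq0$ put $w_t(x)=w(x+t\xi(x))$. A
change of variable gives
\[
\frac d{dt}\Big|_{t=0+}\Big(\E_0(w_t)+c\int_0^Lw_t\,dx\Big)
=-\tfrac12w'(x_0+)^2-\tfrac12w'(0+)^2 .
\]
We can restore the mean by adding an $O(t)$ multiple of a bump supported in
$J$. This changes the functional by $o(t)$ and gives an element of
$\mathcal K_+$. Minimality therefore forces $w'(x_0+)=0$. Reflection about $L$
produces a zero contact angle droplet $h_+$ of length $X-2x_0$. \qed

\subsection{Proof of Theorem~\ref{levels}}\label{pf_levels}
By Theorem~\ref{unstable}, $h$ is linearly unstable. So
Theorem~\ref{sandwich} applies.

(a) If $h_-$ is constant, we are done. Otherwise Theorem~\ref{unstable} forces
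$r$ to be constant on the range of $h_-$. Then $h_-$ is a sinusoid, with
$r(\hb)X^2=4\pi^2$ and $\E(h_-)=\E(\hb)$. Both conclusions follow again.

(b) The range of $h_+$ contains that of $h$. By Theorem~\ref{unstable}, $h_+$
cannot be a linearly stable periodic state, so it is a droplet. It remains to
exclude $x_0=0$, in the notation of the last proof.

Suppose $x_0=0$. By \eqref{U}, $r(0+)$ exists in $(-\infty,\infty]$. So for
each $N$ the function $r_N=\min(r,N)$ is continuous on $[0,\infty)$. Also $H'$
is bounded above near $0$. Since $H'(w)=c-w''$ and $w'$ is bounded, it follows
that $H'(w)\in L^1(0,L)$.

Let $u\in C^1[0,L]$ have mean zero and $u(0)>0$. Then $w+tu\in\mathcal K_+$ for
small $t>0$. The first variation vanishes, because $w'(0)=w'(L)=0$. Taylor's
formula and $r\geq r_N$ give
\[
0\leq\E_0(w+tu)-\E_0(w)\leq
\frac{t^2}2\int_0^L\big[(u')^2-r_N(w)u^2\big]dx+o(t^2).
\]
Divide by $t^2$, let $t\to0$, and then let $N\to\infty$. We find that
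$r(w)\in L^1(0,L)$ and that $\int_0^L[(u')^2-r(w)u^2]\,dx\geq0$ for all such
$u$.

Now $w'''=-r(w)w'$ is integrable, so $w\in C^2[0,L]$ and $w$ is a half-wave. By
\S\ref{pf_unstable}, its form $M$ takes a negative value.
Lemma~\ref{form}(c) then contradicts the last inequality. \qed

\subsection{Proof of Theorem~\ref{minimizer}}\label{pf_minimizer}
\emph{(a) implies (b) and the final statement.} By concavity, $r$ extends
continuously to the finite endpoints of $I$, and so does $H$. Let $w$ be a
competitor with values in the closure of $I$. Choose a compact interval
$[\alpha_1,\alpha_2]$ in this closure that contains the range of $w$, and that
contains the range of $h$ in its interior. Consider the convex set
\[
\mathcal A=\{\lambda\text{ affine}:\lambda(\alpha_i)\leq H(\alpha_i),\ i=1,2\}.
\]
On $\mathcal A$, define the continuous nonnegative function
\[
\Sa(\lambda)=\int_{\alpha_1}^{\alpha_2}\sqrt{2(\lambda-H)_+}\,dy .
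\]

Since $H$ is strictly convex, an interior point of $\mathcal A$ with $\Sa>0$ is
the chord of a half-wave with values in $I$. At such a point $D^2\Sa=M\geq0$,
by Theorem~\ref{stable} and Lemma~\ref{form}. A continuous nonnegative function
on a segment is convex if it is convex on each component of its positivity
set. Hence $\Sa$ is convex in the interior of $\mathcal A$, and by continuity
on all of $\mathcal A$.

Let $\lambda\in\mathcal A$ be the chord of $H$ over the range of $w$, or the
tangent line if $w$ is constant. We use the Modica--Mortola estimate
\cite{Mo}. Since $w$ crosses its range at least twice in each period,
\begin{equation}\label{MM}
\begin{aligned}
\E(w)+X\lambda(\wb)&=\int_0^X\Big[\frac12(w')^2+(\lambda-H)(w)\Big]dx\\
&\geq\int_0^X|w'|\sqrt{2(\lambda-H)(w)}\,dx\geq2\Sa(\lambda).
\end{aligned}
\end{equation}
Equality holds for $h$ and its chord $\lambda_0$. By Lemma~\ref{form}(d),
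$\lambda_0$ is a critical point of the convex function
$\Phi(\lambda)=2\Sa(\lambda)-X\lambda(\hb)$. Therefore
\[
\E(w)\geq\Phi(\lambda)\geq\Phi(\lambda_0)=\E(h).
\]

Suppose $r$ is non-constant on the range $[a,b]$ of $h$, and that
$\E(w)=\E(h)$. By \S\ref{pf_stable}, $D^2\Phi(\lambda_0)$ is positive definite,
so $\lambda=\lambda_0$. Thus $w$ has range $[a,b]$, and equality in \eqref{MM}
gives $|w'|=\sqrt{W(w)}$ almost everywhere. Let $h^{-1}:[a,b]\to[0,X/2]$ be the
inverse of the half-wave. Then $h^{-1}\circ w$ is $1$-Lipschitz on $\T_X$ and
takes both values $0$ and $X/2$. It must be the distance from a point, so $w$
is a translate of $h$.

\emph{(b) implies (c).} Take the constant competitor.

\emph{(c) implies (a).} If (a) fails, choose $m$ as in \eqref{bad}. All
periodic steady states with values near $m$ are unstable, by
\S\ref{pf_stable}. For such a state $h$, the state $h_-$ of
Theorem~\ref{sandwich}(a) must be constant. Hence $\E(\hb)<\E(h)$.

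\emph{(a) implies (d).} Let $w$ be non-constant, put $m=\wb$, and rescale $w$
to have period $X=2\pi/\sqrt{r(m)}$. Define $\mathcal A$ and $\lambda$ as
above. Take half-waves $h_j$ whose ranges shrink to $m$, with chords
$\lambda_j$ and lengths $L_j$. By \eqref{HG}, $L_j\to X/2$. Convexity gives
\[
\Sa(\lambda)\geq\Sa(\lambda_j)+\int_0^{L_j}(\lambda-\lambda_j)(h_j)\,dx
\longrightarrow\frac X2\big(\lambda(m)-H(m)\big).
\]
With \eqref{MM} this yields $\E(w)\geq-XH(m)$. Scaling back gives \eqref{wirt}.

\emph{(d) implies (a).} If (a) fails, choose $m$ as in \eqref{bad} and put
\[
w=m+\varepsilon\cos x+\varepsilon^2\,\frac{r'(m)}{12\,r(m)}\cos2x .
\]
By Taylor expansion, the right side of \eqref{wirt} minus the left side equals
\[
-2\pi\varepsilon^4\,\frac{3r(m)r''(m)+r'(m)^2}{192\,r(m)}+o(\varepsilon^4).
\]
This is negative for small $\varepsilon\neq0$. \qed

\section{Conclusions and future directions}

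Concavity of $(g/f)^{4/3}$ characterizes the coefficients for which all
periodic steady states are stable, and also those for which all of them are
global minimizers. Convexity of $g/f$ or of $(g/f)^{5/4}$ gives the opposite
picture. The periodic state is then a saddle that lies above a linearly stable
constant state and, under \eqref{G}, above a droplet.

We have not determined the optimal exponent in Theorem~\ref{unstable}; we have
shown only that it lies between $1.25$ and $1.26$. By Lemma~\ref{comparison},
an exponent $p=1/(q-1)$ is admissible as soon as the function $\Theta(\tau)$
stays below $1$ for all $\tau>0$. This range includes the truncated power laws
$\tau>1$, so pure power laws need not be extremal.

When neither \eqref{S} nor \eqref{U} holds, Theorem~\ref{sandwich} still
supplies states of lower energy, but it does not count them. It would be
interesting to know when the evolution connects an unstable state $h$ to the
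states $h_-$ and $h_+$.

\end{document}
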